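\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title[Five points, nine distances]{Planar point sets with an optimal five-point condition and few distinct distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C10, 05D99}

\begin{abstract}
For every $n$ we give an explicit set of $n$ points in the plane that has $O(n^2/\sqrt{\log n})$ distinct distances, although every five of its points determine at least nine distances. Nine cannot be replaced by ten. This strengthens a theorem of Tao, who obtained the same count under the weaker condition that every four points determine at least five distances. We also show that a set obeying the five-point condition need not contain more than $O(n^{2/3})$ points with all distances distinct, a power saving in a related problem of Erd\H{o}s. Both sets are images of a grid of Gaussian integers under a quadratic polynomial, chosen so that repeated distances in the image correspond exactly to rectangles in the grid.
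\end{abstract}

\maketitle

\section{Introduction}

Let $\phi(n,k,l)$ be the least number of distinct distances in a set of $n$ points in the plane, every $k$ of which determine at least $l$ distances. The study of this quantity goes back to Erd\H{o}s \cite{erdos-86}; see \cite[Section 7]{sheffer} for a survey. Erd\H{o}s asked whether $\phi(n,4,5)$ grows quadratically (problem \#135 at \url{https://www.erdosproblems.com}), and Tao \cite{tao} showed that it does not, by proving that $\phi(n,4,5) \ll n^2/\sqrt{\log n}$. This note settles the next case.

\begin{question}\label{quest}
Suppose that every five points of an $n$-point set $A \subset \R^2$ determine at least nine distinct distances. Does it follow that $A$ has $\gg n^2$ distinct distances?
\end{question}

Throughout, $U \ll V$, $V \gg U$ and $U = O(V)$ all mean that $|U|$ is at most an absolute constant times $V$.

For $n \geq 5$, the hypothesis of Question \ref{quest} implies the four-point condition of Erd\H{o}s, because a fifth point contributes at most four new distances. It is also the strongest five-point hypothesis for which there is anything to ask: if every five points determine ten distances, then no distance is repeated. To our knowledge, no bound of the form $o(n^2)$ was known for $\phi(n,5,9)$. We show that the answer is still negative.

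\begin{theorem}[Main theorem]\label{main-thm}
For every $n \geq 2$ there is an explicit set $A \subset \Z^2$ of $n$ points that has $O(n^2/\sqrt{\log n})$ distinct distances and the following properties.
\begin{itemize}
\item[(i)] Any $3$, $4$, $5$ or $6$ points of $A$ determine at least $3$, $5$, $9$ or $12$ distinct distances respectively.
\item[(ii)] For every $2 \leq k \leq n$, any $k$ points of $A$ determine $\gg k^2/\log k$ distinct distances.
\item[(iii)] No three points of $A$ are collinear, and no four are concyclic.
\item[(iv)] Every subset of $A$ whose distances are all distinct has $O(n^{3/4})$ points.
\end{itemize}
In particular, $\phi(n,5,9) \ll n^2/\sqrt{\log n}$.
\end{theorem}

The number of distances here has the same order as in \cite{tao}, and we do not lower it (see Remark \ref{limits}). The improvement lies in the local condition, which is now optimal for up to five points, and in the exponent in (iv).

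Property (iv) concerns a second question of Erd\H{o}s \cite[p. 231]{erdos-97}: must a set obeying the four-point condition contain $\gg n$ points whose distances are all distinct? Tao's theorem gives a negative answer, with the bound $O(n/(\log n)^{1/4})$. His sets lie in the $n \times n$ grid, so the recent sieve estimate of Croot, Mao, Pohoata, Sheffer and Yip \cite{cmpsy} improves this to $O(n \exp(-c \log n/\log\log n))$ for some $c>0$. That is the best bound we know of in the literature.\footnote{Lee, Pohoata and Zhu \cite{lpz} obtain the bound $O(n^{1/2-\delta})$ when no local condition is imposed on the set.} If the total number of distances is left unrestricted, we can go below the exponent $3/4$.

\begin{theorem}[Subsets with distinct distances]\label{subset-thm}
For every $n \geq 2$ there is an explicit set $A \subset \Z^2$ of $n$ points that obeys \textup{(i)}, \textup{(ii)} and \textup{(iii)}, and in which every subset whose distances are all distinct has at most $2 \lceil n^{1/3} \rceil^2$ points.
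\end{theorem}

The earlier constructions for the four-point problem all select about $n$ points from the $n \times n$ grid. Thiele \cite{thiele} and Dumitrescu \cite{dumitrescu-2008} used the parabola over a finite field, as in the Sidon sets of Erd\H{o}s and Tur\'an \cite{erdos-turan}; this excludes parallelograms. Dumitrescu \cite{dumitrescu} classified the forbidden four-point patterns and excluded all the others by random sampling. Tao \cite{tao} excluded all of them at once, by choosing the parabola at random and deleting the patterns that survive. His argument rests on the probability that four given points lie on the curve. A parabola has only four degrees of freedom, so no comparable estimate is available for five points.

We keep the parabola from these works, along with Erd\H{o}s's observation \cite{erdos-46} that a square grid has few distances. The change is to take the parabola over the Gaussian integers $\Z[i]$, and to map it to the plane by a $\Z[i]$-linear map. Every distance then factors, and the repeated distances can be listed exactly, with no randomness and no deletion. Identify $\R^2$ with $\C$, and write
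$$ G_{a,b} \coloneqq \{ u+iv : u,v \in \Z,\ 0 \leq u < a,\ 0 \leq v < b \}. $$
Both theorems will follow from the next one.

\begin{theorem}[Transfer to rectangles]\label{transfer}
For every integer $m \geq 2$ there is an explicit injective map $f \colon G_{m,m} \to \Z[i]$ such that, for all $x \neq y$ and $x' \neq y'$ in $G_{m,m}$,
\begin{equation}\label{iff}
|f(x)-f(y)| = |f(x')-f(y')| \iff x+y = x'+y' \ \text{ and } \ |x-y| = |x'-y'|.
\end{equation}
Moreover, the image of $f$ has no three collinear points and no four concyclic points.
\end{theorem}

The right-hand side of \eqref{iff} says that the segments $xy$ and $x'y'$ are diameters of the same circle. For a finite set $Y \subset \C$, let $D(Y)$ be the number of distinct circles that have a pair of points of $Y$ as the endpoints of a diameter. Theorem \ref{transfer} then shows that
\begin{equation}\label{count}
f(Y) \text{ determines exactly } D(Y) \text{ distances, for every } Y \subset G_{m,m}.
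\end{equation}
Let $R(Y)$ be the number of four-element subsets of $Y$ that are vertex sets of rectangles. Rectangles are non-degenerate, may have any orientation, and include squares. For each circle $C$ counted by $D(Y)$, let $\nu(C) \geq 1$ be the number of unordered pairs in $Y$ that form a diameter of $C$. Two different diameters of a circle are the diagonals of a rectangle, and each rectangle arises in this way exactly once. Hence
\begin{equation}\label{moments}
\sum_C \nu(C) = \binom{|Y|}{2}, \qquad \sum_C \binom{\nu(C)}{2} = R(Y).
\end{equation}
In particular, the distances in $f(Y)$ are all distinct if and only if $R(Y)=0$.

We need two published estimates. The second is used only for property (ii) and in Remark \ref{limits}.

\begin{lemma}\label{known}
Let $N \geq 2$ be an integer.
\begin{itemize}
\item[(a)] \textup{(Landau \cite{landau})} There are $O(N/\sqrt{\log N})$ positive integers up to $N$ that are sums of two squares.
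\item[(b)] \textup{(Pach--Sharir \cite{pach-sharir})} Among any $N$ points in the plane, $O(N^2 \log N)$ triples span a right angle.
\end{itemize}
\end{lemma}

The local properties hold because rectangles cannot overlap much.

\begin{lemma}\label{local}
Let $Y \subset \C$ have $k \geq 2$ points. If $k$ is $3$, $4$, $5$ or $6$, then $D(Y)$ is at least $3$, $5$, $9$ or $12$ respectively. For every $k$ one has $R(Y) \ll k^2 \log k$ and $D(Y) \gg k^2/\log k$.
\end{lemma}

\begin{proof}
Since $\nu - 1 \leq \binom{\nu}{2}$ for every integer $\nu \geq 1$, the identities \eqref{moments} give
\begin{equation}\label{deficit}
D(Y) = \binom{k}{2} - \sum_C (\nu(C)-1) \geq \binom{k}{2} - R(Y).
\end{equation}
Three vertices of a rectangle form a right triangle. They determine the fourth vertex, which is the reflection of the right-angled vertex in the midpoint of the hypotenuse. So two different rectangles share at most two vertices.

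Clearly $R(Y) = 0$ for $k=3$, and $R(Y) \leq 1$ for $k=4$. Any two four-element subsets of a five-element set share at least three points, so $R(Y) \leq 1$ for $k=5$ as well. For $k=6$, the complements in $Y$ of the rectangles are pairwise disjoint two-element sets, so $R(Y) \leq 3$. Substituting into \eqref{deficit} proves the first claim.

As each right triangle belongs to at most one rectangle, Lemma \ref{known}(b) gives $R(Y) \ll k^2 \log k$. By Cauchy--Schwarz and \eqref{moments},
$$ \binom{k}{2}^2 \leq D(Y) \sum_C \nu(C)^2 = D(Y) \left( \binom{k}{2} + 2R(Y) \right) \ll D(Y)\, k^2 \log k, $$
which is the last claim.
\end{proof}

The global properties hold because a grid has many rectangles. Part (b) below is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}.

\begin{lemma}\label{global}
Let $m \geq 2$ and $a,b \geq 1$ be integers.
\begin{itemize}
\item[(a)] $D(G_{m,m}) \ll m^4/\sqrt{\log m}$.
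\item[(b)] If $Y \subset G_{a,b}$ and $R(Y)=0$, then $|Y| \leq b + a\sqrt{b}$.
\end{itemize}
\end{lemma}

\begin{proof}
The circle with diameter $xy$ is determined by $x+y$ and $|x-y|^2$. For distinct $x,y \in G_{m,m}$, the first quantity takes fewer than $4m^2$ values. The second is a positive sum of two squares below $2m^2$, so it takes $O(m^2/\sqrt{\log m})$ values by Lemma \ref{known}(a). This proves (a).

For (b), let $d_v$ be the number of points of $Y$ with imaginary part $v$, and put $e_v \coloneqq \max(d_v-1,0)$. Since $Y$ has no axis-parallel rectangle, any two of the $a$ columns are both occupied in at most one row. Therefore
$$ \sum_{v=0}^{b-1} e_v^2 \leq \sum_{v=0}^{b-1} d_v(d_v-1) \leq a(a-1). $$
By Cauchy--Schwarz, $|Y| \leq b + \sum_v e_v \leq b + a \sqrt{b}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main-thm} and \ref{subset-thm}, assuming Theorem \ref{transfer}]
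Let $X$ be any $n$-element subset of some $G_{m,m}$, and put $A \coloneqq f(X)$. Then $A$ consists of $n$ points of $\Z^2$ and obeys (iii). It obeys (i) and (ii) by \eqref{count} and Lemma \ref{local}.

For Theorem \ref{main-thm}, take $m \coloneqq \lceil \sqrt{n} \rceil$, and let $X$ consist of the first $n$ points of $G_{m,m}$ in lexicographic order. By \eqref{count} and Lemma \ref{global}(a), the number of distances in $A$ is
$$ D(X) \leq D(G_{m,m}) \ll n^2/\sqrt{\log n}. $$
If $Y \subset X$ and the distances in $f(Y)$ are all distinct, then $R(Y)=0$. Lemma \ref{global}(b) then gives $|Y| \leq m + m^{3/2} \ll n^{3/4}$, which is (iv).

For Theorem \ref{subset-thm}, take $a \coloneqq \lceil n^{1/3} \rceil$ and $m \coloneqq a^2$, and let $X$ consist of the first $n$ points of the lopsided grid\footnote{These proportions come from Folkman's example of a graph with no large $4$-cycle-free subgraph; see \cite{cfs}.} $G_{a,a^2} \subset G_{m,m}$. Now Lemma \ref{global}(b) bounds the size of any $Y \subset X$ with $R(Y) = 0$ by $2a^2$.
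\end{proof}

It remains to construct the map in Theorem \ref{transfer}. Set
\begin{equation}\label{fdef}
M \coloneqq 300 m^8, \qquad \tau \coloneqq M + iM^2, \qquad f(x) \coloneqq x^2 + \tau x.
\end{equation}
Thus $f(x) \in \Z[i]$ is the image of the point $(x,x^2)$ under a linear map. The large constant $\tau$ serves only to make this map behave generically, much like the generic projection used by Erd\H{o}s, F\"uredi, Pach and Ruzsa \cite{efpr}. The key identity is the factorization\footnote{The implication from right to left in \eqref{iff} follows at once from \eqref{factor}, for any $\tau$. It is a form of Ivory's classical theorem that a quadrilateral bounded by confocal conics (here parabolas) has equal diagonals; see \cite{it}. The choice of $\tau$ is what gives the converse.}
\begin{equation}\label{factor}
f(x) - f(y) = (x-y)(x+y+\tau).
\end{equation}
After taking absolute values, the first factor retains only the length of $x-y$, while the second still encodes all of $x+y$.

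\begin{lemma}\label{digits}
The map \eqref{fdef} is injective on $G_{m,m}$ and obeys \eqref{iff}.
\end{lemma}

\begin{proof}
Let $x \neq y$ lie in $G_{m,m}$, and write $r = |x-y|^2$ and $x+y = s+it$. Then $r,s,t$ are integers with $1 \leq r < 2m^2$ and $0 \leq s,t \leq 2m-2$. By \eqref{factor},
\begin{equation}\label{expansion}
\begin{split}
|f(x)-f(y)|^2 &= r \left( (s+M)^2 + (t+M^2)^2 \right) \\
&= r M^4 + r(2t+1) M^2 + 2rs M + r(s^2+t^2).
\end{split}
\end{equation}
This is positive, so $f$ is injective. It depends only on $(r,s,t)$, which gives one direction of \eqref{iff}.

For the other direction, the four coefficients $r$, $r(2t+1)$, $2rs$ and $r(s^2+t^2)$ are non-negative integers smaller than $16m^4 < M$. So \eqref{expansion} is the expansion of the integer $|f(x)-f(y)|^2$ in base $M$. The digit at $M^4$ determines $r$. Since $r \neq 0$, the digits at $M^2$ and $M$ then determine $t$ and $s$.
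\end{proof}

The same factorization puts the image in general position.

\begin{lemma}\label{position}
No three points of $f(G_{m,m})$ are collinear, and no four are concyclic.
\end{lemma}

\begin{proof}
For $w \in \Z[i]$ define the polynomial $g_w(T) \coloneqq iT^2 + T + w$, so that \eqref{factor} reads
$$ f(x)-f(y) = (x-y) g_{x+y}(M). $$
If $w \neq w'$, then $g_w$ and $g_{w'}$ differ by a non-zero constant, and so are coprime in $\C[T]$. Complex conjugates and imaginary parts of polynomials will be taken coefficientwise.

Let $z_j = f(x_j)$, where the $x_j \in G_{m,m}$ are distinct. If $z_1,z_2,z_3$ are collinear, then
$$ \im \left( (z_1-z_2) \overline{(z_1-z_3)} \right) = 0. $$
If $z_1,z_2,z_3,z_4$ are concyclic, then their cross-ratio is real, and so
$$ \im \left( (z_1-z_3)(z_2-z_4) \overline{(z_1-z_4)(z_2-z_3)} \right) = 0. $$
In either case the equation has the form $Q(M)=0$, where
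$$ Q \coloneqq \im ( \alpha P \overline{H} ) \in \Z[T]. $$
Here $\alpha$ is a non-zero Gaussian integer (a product of differences of the $x_j$ and their conjugates), and the pair $(P,H)$ is respectively
$$ (g_{x_1+x_2},\ g_{x_1+x_3}) \qquad \text{or} \qquad (g_{x_1+x_3} g_{x_2+x_4},\ g_{x_1+x_4} g_{x_2+x_3}). $$
Because the $x_j$ are distinct, no subscript in $P$ equals a subscript in $H$. Thus $P$ and $H$ are coprime.

We claim that $Q$ is not the zero polynomial. Otherwise $\alpha P \overline{H} = \overline{\alpha} \overline{P} H$, so $P$ divides $\overline{P}$, and hence $\overline{P}$ is a constant multiple of $P$. But if $h \in \{1,2\}$ is the number of factors $g_w$ in $P$, then
$$ P = i^h \left( T^{2h} - ih T^{2h-1} + \cdots \right), \qquad \overline{P} = (-i)^h \left( T^{2h} + ih T^{2h-1} + \cdots \right), $$
and these are not proportional. This proves the claim.

Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients of a polynomial; this norm is submultiplicative. For $x,y \in G_{m,m}$ we have
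$$ \| (x-y) g_{x+y} \| \leq \sqrt{2} m \left( 2 + 2\sqrt{2}(m-1) \right) \leq 4m^2. $$
Hence $\|Q\| \leq (4m^2)^4 < M$. Since $Q$ is a non-zero polynomial with integer coefficients, say of degree $d$, it follows that $|Q(M)| \geq M^d - \|Q\| M^{d-1} > 0$. This contradicts $Q(M)=0$.
\end{proof}

Lemmas \ref{digits} and \ref{position} together prove Theorem \ref{transfer}, and with it Theorems \ref{main-thm} and \ref{subset-thm}.

\begin{remark}\label{limits}
The map $f$ can be applied to an arbitrary set $X \subset \C$ of $n$ points. Indeed, as a polynomial in $M$, the expression \eqref{expansion} determines $(r,s,t)$, so \eqref{iff} holds on $X$ for all but finitely many real $M$. However, no choice of $X$ improves our bounds on the number of distances or the exponent $2/3$ by more than a logarithmic factor. Lemma \ref{local} always gives $D(X) \gg n^2/\log n$. Also, keep each point of $X$ independently with probability $p = c (n \log n)^{-1/3}$, for a small constant $c>0$. On average $pn$ points and $O(p^4 n^2 \log n) = O(c^3 pn)$ rectangles remain. Removing one vertex from each rectangle shows that $f(X)$ has a subset of size $\gg n^{2/3}/(\log n)^{1/3}$ whose distances are all distinct. A bound of the form $\phi(n,4,5) \ll n^{2-c}$ would therefore need a different construction.
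\end{remark}

\begin{remark}\label{problems}
We close with three problems that the construction does not resolve.

First, if every six points of a set of $n \geq 6$ points determine at least $14$ distances, then no distance occurs three times, so $\phi(n,6,14) \geq \frac{1}{2}\binom{n}{2}$. Together with Theorem \ref{main-thm}, this decides whether $\phi(n,k,l)$ is quadratic for all $k \leq 6$, with the single exception of $(k,l) = (6,13)$. Our sets do not cover that case, since $D(G_{2,3}) = 12$.

Second, the coordinates of our points are polynomially large in $n$, whereas the sets in \cite{tao} fit in a grid of side $O(n)$. We do not know whether the $n \times n$ grid contains $\gg n$ points obeying (i). Korsky \cite{korsky} recently showed that it contains $\gg n$ points obeying the three-point part of (i).

Third, the lower bounds we know for $\phi(n,4,5)$ and $\phi(n,5,9)$ are only linear in $n$. For sets with no isosceles triangle, Pham and Shen \cite{pham-shen} recently improved the trivial bound of $n-1$ distances to $(1+c)n$.
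\end{remark}

\end{document}
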